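\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{cite}
\begin{document}

\title{Bunches of Cross-correlated Sequences with a Prescribed One-Point Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bunches of $N$ random cross-correlated sequences are studied when both the correlation matrix and the one-point distribution are prescribed. The largest amplitude $c_N$ with which every correlation matrix can be reproduced is shown to be fixed by a problem for $N$ random harmonics. An exact mixing generator working up to this amplitude is constructed. For dichotomous sequences it is proved that $c_N\sim 1/(4\sqrt N)$, whereas the known amplitude for $N$ variables at a single site is of order $1/\ln N$. The sharp asymptotics is found for every distribution bounded on at least one side. The least kurtosis of a distribution compatible with all correlation matrices at full amplitude is shown to be exactly $3N/(N+1)$. The case of two dichotomous chains is solved explicitly.
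\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{Intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Correlated disorder has become a tool of design. The transmission of a layered structure or a waveguide can be shaped through the power spectrum of its random profile~\cite{IKM}, and a system with several channels calls for several profiles with given mutual correlations. The values of these profiles are seldom free: a layer may be made of one of two materials, and a width must be positive. One therefore has to prescribe the one-point distribution together with the correlations.

If the distribution is left free, the problem is solved. Maystrenko, Melnik, Pritula and Usatenko~\cite{MMPU} generate $N$ sequences with a given correlation matrix by filtering $N$ white noises. They also show that long smooth filters force the distribution into the Gaussian or L\'evy form, and they note that dichotomous sequences are much harder to generate.

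Methods that control the distribution include pointwise transformations of Gaussian sequences~\cite{HPA,KBS,Signum}, the filtering of probabilities~\cite{IKMU} and its iterative version~\cite{Iter}. Each covers a restricted class of correlators. General criteria for binary correlations exist~\cite{McM,MCC,EL}, but they consist of infinite families of inequalities. Sharp guarantees are known for $N$ variables \emph{at a single site}. There, every correlation matrix is compatible with the uniform distribution exactly when $N\le9$~\cite{DL,WWW,WZ}, and with the arcsine distribution exactly when $N\le5$~\cite{DL,Ph}. For variables equal to $\pm1$, every correlation matrix can be reproduced after its off-diagonal entries are multiplied by a factor of order $1/\ln N$~\cite{NRT,CW}, and this order is optimal~\cite{AMMN}. We know of no counterpart of these results for $N$ sequences.

Here we find the corresponding limits for sequences and give a generator that reaches them. Let $c_N$ be the largest factor such that every correlation matrix can be reproduced once all its entries, except the variances, are multiplied by this factor. We prove that
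\[
c_N\sim\frac{B^2}{4\sqrt N},\qquad N\to\infty,
\]
where $B$ is the distance from the mean to the nearer end of the support, measured in standard deviations. For unbiased dichotomous sequences $B=1$. We also prove that the least kurtosis for which $c_N=1$ is possible equals $3N/(N+1)$.

The paper is arranged as follows. Section~\ref{Problem} recalls the convolution method and states the problem. Section~\ref{Gen} reduces it to $N$ random harmonics and describes the generator. Section~\ref{Bounds} gives the asymptotics of $c_N$, and section~\ref{PDF} treats distributions with $c_N=1$. Two dichotomous chains are considered in section~\ref{Ex}. A combinatorial lemma is proved in the appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction to Realizability Problem}\label{Problem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

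A \emph{bunch} is a strictly stationary family of real random variables $x_i(n)$, $i=1,\dots,N$, $n\in\mathbb Z$, with zero means. Brackets denote the ensemble average, and the correlation matrix has the entries $\langle x_i(n+r)x_j(n)\rangle$.

Let $\mathcal K_N$ be the set of all correlation matrices with unit variances. It consists of the real matrix sequences
\begin{equation}
\mathbf K(r)=\int_{-\pi}^{\pi}\rme^{\rmi kr}\,\rmd\boldsymbol\sigma(k),\qquad K_{ii}(0)=1,
\end{equation}
where $\boldsymbol\sigma$ is a positive semidefinite matrix measure. We call $\mathbf K$ \emph{regular} if $\rmd\boldsymbol\sigma=\tilde{\mathbf K}(k)\,\rmd k/2\pi$ and $\tilde{\mathbf K}$ is continuous at almost every $k$. This allows step-wise spectra, gaps and integrable power-law singularities. A regular $\mathbf K$ is \emph{strictly positive} if $\tilde{\mathbf K}\ge\varepsilon\mathbb I$ for some $\varepsilon>0$. Inequalities between matrices are understood in the sense of quadratic forms.

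The convolution method~\cite{MMPU} starts from a factorization
\begin{equation}\label{factor}
\tilde{\mathbf K}(k)=\tilde{\mathbf F}(k)\tilde{\mathbf F}^{\dagger}(k)
\end{equation}
and puts $x_i(n)=\sum_{j,n'}F_{ij}(n-n')\xi_j(n')$, where the $\xi_j$ are independent white noises. The distribution of $x_i(n)$ is then an outcome of the construction.

We fix instead a distribution $\mu$ with zero mean and unit variance. A correlation matrix is \emph{realizable} if it belongs to a bunch in which every $x_i(n)$ has the distribution $\mu$. For $0\le c\le1$ put
\begin{equation}
\mathbf K^{[c]}(r)=c\,\mathbf K(r)+(1-c)\,\delta_{r,0}\,\mathbb I .
\end{equation}
This operation multiplies all auto- and cross-correlations by the \emph{amplitude} $c$ and keeps the variances. The spectrum retains its shape above a white background. The quantity of interest is
\begin{equation}
c_N(\mu)=\sup\{c\in[0,1]:\ \mathbf K^{[c]}\mbox{ is realizable for every }\mathbf K\in\mathcal K_N\}.
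\end{equation}

We write $Y\prec\mu$ (convex order) if $\langle g(Y)\rangle\le\int g\,\rmd\mu$ for every convex function $g$. By Strassen's theorem~\cite{Strassen}, an integrable $Y$ satisfies $Y\prec\mu$ if and only if there is a transition probability $Q(y,\rmd x)$ that has mean $y$ and transforms the distribution of $Y$ into $\mu$.

For the unbiased dichotomous distribution, a centred $Y$ satisfies $Y\prec\mu$ exactly when $|Y|\le1$. In that case $Q$ selects $\pm1$ with the probabilities $(1\pm y)/2$, which is the rule used in~\cite{IKMU}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generation by Random Wave Trains}\label{Gen}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Call a real $N\times N$ matrix $\mathbf A$ a \emph{weight matrix} if $a_{ij}\ge0$ and $\sum_ja_{ij}^2=1$ for every $i$. Given a random vector $R$ with nonnegative components, form the sums of harmonics
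\begin{equation}\label{Y}
Y_i=\sum_{j=1}^Na_{ij}R_j\cos\varphi_j .
\end{equation}
The phases $\varphi_j$ are uniform on the circle and independent of each other and of $R$.

\medskip\noindent
\textbf{Theorem 1.} \emph{For $0\le c\le1$ the following statements are equivalent.}

(i) \emph{$\mathbf K^{[c]}$ is realizable for every strictly positive $\mathbf K\in\mathcal K_N$ of finite range.}

(ii) \emph{$\mathbf K^{[c]}$ is realizable for every $\mathbf K\in\mathcal K_N$.}

(iii) \emph{For every weight matrix there is a random vector $R\ge0$ such that $\langle R_j^2\rangle=2c$ for all $j$ and $Y_i\prec\mu$ for all $i$.}

(iv) \emph{For every strictly positive regular $\mathbf K\in\mathcal K_N$, the matrix $\mathbf K^{[c]}$ is realized by a mixing bunch built from independent finite blocks.}

\noindent\emph{They hold exactly when $c\le c_N(\mu)$. If $c<c_N(\mu)$, then} (iv) \emph{holds for every regular $\mathbf K$, without strict positivity.}
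\medskip

Mixing is essential for applications. It ensures that the prescribed distribution and correlations are obtained by averaging along a single realization.

Harmonics with random phases are a classical means of simulation~\cite{SJ}. The use of extreme points below follows the idea of Devroye and Letac~\cite{DL} for a single site. Since (iv) obviously implies (i), we prove the other three implications in turn. Throughout, $\Delta_L(r)=\max(0,1-|r|/L)$ is the triangular window.

\textbf{Limits of realizable matrices.} A pointwise limit of realizable matrices is realizable. Indeed, the laws of the bunches are tight because $\mu$ is fixed. A weak limit of them is stationary and has the same one-point distribution. The correlations converge because $|xx'|\le(x^2+x'^2)/2$ makes the products uniformly integrable.

For any $\mathbf K\in\mathcal K_N$, the matrices $(\Delta_m\mathbf K)^{[1-1/m]}$ belong to $\mathcal K_N$, are strictly positive, have finite range and tend to $\mathbf K$. Thus (i) implies (ii).

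The set of $c$ satisfying (ii) is closed for the same reason, and it contains $0$. It is an interval because
\begin{equation}\label{semigroup}
\mathbf K^{[c]}=\left(\mathbf K^{[c/c']}\right)^{[c']},\qquad c<c'.
\end{equation}
If $\mathbf K$ is regular, then $\mathbf K^{[c/c']}$ is regular and strictly positive. Hence (\ref{semigroup}) with $c'=c_N(\mu)$ also gives the last assertion of the theorem.

\textbf{Necessity of the condition on harmonics.} Assume (ii) and take a weight matrix. Zero columns may be ignored, with $R_j=\sqrt{2c}$ assigned to them. Choose $k_j\in(0,\pi)$ so that $k_1,\dots,k_N,2\pi$ are linearly independent over the rationals, and put
\begin{equation}\label{lines}
K_{il}(r)=\sum_ja_{ij}a_{lj}\cos k_jr .
\end{equation}
Let the bunch $x$ realize $\mathbf K^{[c]}$, and let $U$ be the unitary shift operator on square-integrable functions of $x$.

Project the variables $x_i(0)$ onto the eigenspace $U=\rme^{\rmi k_j}$. The Gram matrix of the projections is the atom of the spectral measure at $k_j$, namely $c\,a_{ij}a_{lj}/2$. Its rank is at most one, so the projections equal $a_{ij}z_j/2$, where
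\[
Uz_j=\rme^{\rmi k_j}z_j,\qquad\langle|z_j|^2\rangle=2c .
\]
The projections at $-k_j$ are their complex conjugates. Therefore
\begin{equation}
x_i(0)=\mathrm{Re}\sum_ja_{ij}z_j+w_i .
\end{equation}
The spectral measure of $w_i$ has no atoms, so $w_i$ is orthogonal to every eigenfunction of $U$.

The functions $\rme^{-t|z|^2}\prod_jz_j^{m_j}\bar z_j^{m'_j}$ with $t>0$ are bounded eigenfunctions of $U$. By the Stone--Weierstrass theorem, their span is dense among the square-integrable functions of $z$. Consequently, $\mathrm{Re}\sum_ja_{ij}z_j$ is the conditional mean of $x_i(0)$ given $z$. By Jensen's inequality it precedes $\mu$ in the convex order.

Finally, the law of $z$ is invariant under the rotation $z_j\to\rme^{\rmi k_j}z_j$. By Kronecker's theorem it is invariant under all rotations of the $N$ phases. The conditional mean is thus distributed as (\ref{Y}) with $R_j=|z_j|$. This proves (iii).

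\textbf{Decomposition into windows.} Cutting a bunch into independent blocks of length $L$ multiplies its correlation matrix by $\Delta_L$. The next lemma shows that this distortion can be compensated exactly. Similar expansions of positive functions are known for the Poisson kernel~\cite{HL}.

\medskip\noindent
\textbf{Lemma 1.} \emph{Every strictly positive regular $\mathbf K\in\mathcal K_N$ can be written as}
\begin{equation}\label{windows}
\mathbf K(r)=\sum_{l=1}^\infty2^{-l}\Delta_{L_l}(r)\,\mathbf K_l(r),
\end{equation}
\emph{where each $\mathbf K_l\in\mathcal K_N$ has finite range and the integers $L_1$, $L_2$ are coprime.}
\medskip

\emph{Proof.} Let $\tilde{\mathbf K}\ge\varepsilon\mathbb I$ and $\tau=\varepsilon/6$. We first find a continuous matrix function $\mathbf G$ with
\begin{equation}\label{minorant}
0\le\mathbf G\le\tilde{\mathbf K},\qquad
\frac1{2\pi}\int_{-\pi}^{\pi}\mathrm{tr}\,(\tilde{\mathbf K}-\mathbf G)\,\rmd k<\tau .
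\end{equation}
Fix a small $\eta<\varepsilon$. On every sufficiently short arc around a continuity point $k_0$, the constant matrix $\tilde{\mathbf K}(k_0)-\eta\mathbb I\ge0$ lies below $\tilde{\mathbf K}$ and within $2\eta$ of it. By Vitali's covering theorem, finitely many disjoint such arcs cover the circle up to an arbitrarily small measure. Multiply the constant matrices by continuous cut-off functions supported in these arcs and add them. Since $\tilde{\mathbf K}$ is integrable, this gives (\ref{minorant}). Averaging $\mathbf G(k)$ with the complex conjugate of $\mathbf G(-k)$ preserves (\ref{minorant}) and makes the Fourier coefficients real.

Let $\mathbf G_1\ge0$ be a Fej\'er mean of $\mathbf G$ within uniform distance $\tau$ of $\mathbf G$. Let $\mathbf D$ be the diagonal matrix with entries $1-(2\pi)^{-1}\int G_{ii}\,\rmd k$, which lie in $[0,\tau]$. The trigonometric polynomial
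\[
\tilde{\mathbf P}=(1-\tau)(\mathbf G_1+\mathbf D)+\tau\mathbb I
\]
defines a matrix $\mathbf P\in\mathcal K_N$ of finite range, and $\tau\mathbb I\le\tilde{\mathbf P}\le\tilde{\mathbf K}+3\tau\mathbb I$.

Put $\mathbf K_1(r)=\mathbf P(r)/\Delta_L(r)$ within the range of $\mathbf P$, and $\mathbf K_1(r)=0$ outside it. As $L\to\infty$, $\tilde{\mathbf K}_1$ tends uniformly to $\tilde{\mathbf P}$. Hence $\mathbf K_1\in\mathcal K_N$ for all large $L$.

The remainder $\mathbf K'=2\mathbf K-\mathbf P$ is regular, has unit variances and satisfies $\tilde{\mathbf K}'\ge(\varepsilon/2)\mathbb I$. We have
\[
\mathbf K=\frac12\Delta_L\mathbf K_1+\frac12\mathbf K',
\]
and the step can be repeated for $\mathbf K'$. After $l$ steps the unexpanded part has entries at most $2^{-l}$ in modulus. Any large length is allowed at each step, so $L_2$ can be taken coprime to $L_1$. $\square$

\textbf{Reduction to $N$ harmonics.} An \emph{$N$-tone matrix} is a matrix of the form
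\begin{equation}\label{tone}
T_{il}(r)=\mathrm{Re}\sum_{j=1}^Nv_{ij}\bar v_{lj}\,\rme^{\rmi k_jr},\qquad\sum_{j=1}^N|v_{ij}|^2=1,
\end{equation}
with complex $v_{ij}$ and arbitrary real $k_j$.

\medskip\noindent
\textbf{Lemma 2.} \emph{Let $\mathbf K\in\mathcal K_N$ have finite range and let $L\ge1$. For $|r|<L$, $\mathbf K(r)$ coincides with a finite convex combination of $N$-tone matrices.}
\medskip

\emph{Proof.} Let $M$ exceed the sum of $L$ and the range of $\mathbf K$, and put $q_m=2\pi m/M$. Then
\[
\mathbf K(r)=\frac1M\sum_{m=0}^{M-1}\tilde{\mathbf K}(q_m)\,\rme^{\rmi q_mr},\qquad|r|<L .
\]
Factor each $\tilde{\mathbf K}(q_m)/M$ as in (\ref{factor}) and list all the nonzero columns $u_t$ together with their frequencies $k_t$. Since $\mathbf K$ is real,
\[
\mathbf K(r)=\mathrm{Re}\sum_tu_tu_t^\dagger\,\rme^{\rmi k_tr},\qquad\sum_t|u_{it}|^2=1 .
\]

The conditions $\lambda_t\ge0$ and $\sum_t\lambda_t|u_{it}|^2=1$, $i=1,\dots,N$, define a bounded polytope containing the point $(1,\dots,1)$. There are only $N$ equations, so every vertex has at most $N$ nonzero coordinates. Write $(1,\dots,1)$ as a convex combination of vertices. Each vertex $\lambda$ gives a matrix (\ref{tone}) with the columns $\sqrt{\lambda_t}\,u_t$, completed by zero columns if necessary. $\square$

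\textbf{The algorithm.} Assume (iii) and expand $\mathbf K$ as in (\ref{windows}). The bunch is a concatenation of independent blocks, each produced in four steps.

\begin{enumerate}
\item[1.] Draw $l$ with probability proportional to $2^{-l}/L_l$. The block has length $L_l$.
\item[2.] Draw an $N$-tone matrix $\mathbf T$ from the convex combination that Lemma~2 gives for $\mathbf K_l$ and $L_l$.
\item[3.] Draw $R$ according to (iii) for the weight matrix $a_{ij}=|v_{ij}|$. Draw the phases and form the wave train
\[
y_i(n)=\mathrm{Re}\sum_jv_{ij}R_j\,\rme^{\rmi(k_jn+\varphi_j)} .
\]
\item[4.] Draw each $x_i(n)$ independently from $Q_i(y_i(n),\cdot)$, where $Q_i$ is the transition probability associated with $Y_i\prec\mu$.
\end{enumerate}

Given $\mathbf T$, the variable $y_i(n)$ is distributed as $Y_i$. Hence $x_i(n)$ has exactly the distribution $\mu$. Averaging over the phases gives
\[
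\langle y_i(n+r)y_{i'}(n)\rangle=c\,T_{ii'}(r).
\]
Step 4 preserves conditional means and acts independently on different entries. It therefore changes only the variances, which become equal to one. So the correlation matrix inside a block of type $l$ is $\mathbf K_l^{[c]}$.

The mean block length is finite. In the stationary concatenation, the block containing a given site has type $l$ with probability $2^{-l}$, and the site is uniformly placed in it. A second site at distance $r$ then lies in the same block with probability $\Delta_{L_l}(r)$. Given the block types and positions, different blocks are independent and centred. The correlation matrix of the bunch is thus
\begin{equation}
\sum_l2^{-l}\Delta_{L_l}(r)\,\mathbf K_l^{[c]}(r)=\mathbf K^{[c]}(r).
\end{equation}

The bunch regenerates at the ends of the blocks, and the distribution of block lengths is aperiodic with finite mean. By the renewal theorem the bunch is mixing. This proves (iv) and completes the proof of Theorem~1.

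%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Explicit bounds}\label{Bounds}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Condition (iii) contains neither the frequencies nor the distance $r$, and it can be analysed for large $N$. Put
\[
B=\min(-\inf\mathrm{supp}\,\mu,\ \sup\mathrm{supp}\,\mu),\qquad0<B\le\infty .
\]

\medskip\noindent
\textbf{Theorem 2.} \emph{For every $\mu$ and every $N$,}
\begin{equation}\label{upper}
c_N(\mu)\le B^2\,\frac{\sqrt N+1}{4N}.
\end{equation}
\emph{This bound is asymptotically exact:}
\begin{equation}\label{limit}
\lim_{N\to\infty}\sqrt N\,c_N(\mu)=\frac{B^2}{4}.
\end{equation}
\medskip

One bounded side is enough to make $B$ finite. For example, $B^2=3$ for the uniform distribution and $B^2=1$ for the exponential one. For a dichotomous sequence whose rarer symbol has probability $q$, we have $B^2=q/(1-q)$.

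\textbf{Upper bound.} Let $B<\infty$ and let (iii) hold. The relation $Y_i\prec\mu$ confines $Y_i$ to the convex hull of the support of $\mu$. Given $R$, the support of $Y_i$ is the symmetric interval with end point $\sum_ja_{ij}R_j$. Hence, almost surely,
\begin{equation}\label{peak}
\sum_ja_{ij}R_j\le B,\qquad i=1,\dots,N .
\end{equation}
This is where sequences differ from variables at a single site. Incommensurate harmonics come arbitrarily close to being in phase somewhere along the chain, so their amplitudes add rather than their squares.

Choose the weight matrix
\begin{equation}\label{extremal}
a_{ij}=\beta\,(1+\sqrt N\,\delta_{ij}),\qquad\beta^{-2}=2N+2\sqrt N .
\end{equation}
Let $S=\sum_jR_j$ and $R_{\max}=\max_jR_j$. Then (\ref{peak}) reads $\beta(S+\sqrt NR_{\max})\le B$, and
\[
\sum_jR_j^2\le SR_{\max}\le\frac{(S+\sqrt NR_{\max})^2}{4\sqrt N}\le\frac{B^2(\sqrt N+1)}{2}.
\]
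The mean of the left-hand side is $2cN$, which proves (\ref{upper}).

\textbf{Lower bound.} We must show that no weight matrix is substantially worse than (\ref{extremal}). The idea is to switch on about $\sqrt N$ harmonics at a time, chosen so that no sequence receives two of them with large weights. The appendix proves the following statement.

\medskip\noindent
\textbf{Lemma 3.} \emph{Let $0<\delta<1/3$. There is $N_0(\delta)$ such that, for $N\ge N_0(\delta)$ and every $N\times N$ weight matrix, some random vector $R\ge0$ satisfies}
\begin{equation}\label{select}
\max_i\sum_ja_{ij}R_j\le1,\qquad
\min_j\langle R_j^2\rangle\ge\frac{1-3\delta}{(\sqrt2+4\delta)^2\sqrt N}.
\end{equation}
\medskip

Fix $0<b<B$. Multiply this vector by $b$, and then reduce its components by constant factors so that every $\langle R_j^2\rangle$ equals $2c$, where
\begin{equation}\label{clow}
c=\frac{b^2(1-3\delta)}{2(\sqrt2+4\delta)^2\sqrt N}.
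\end{equation}
Each $Y_i$ is then centred, has variance $c$ and satisfies $|Y_i|\le b$.

Let $X$ have the distribution $\mu$, and write $u_+=\max(u,0)$. Because the means agree, $Y_i\prec\mu$ is equivalent to
\[
\langle(\pm Y_i-t)_+\rangle\le\langle(\pm X-t)_+\rangle
\]
for both signs and all $t\ge0$. For $t\ge b$ the left-hand side vanishes. For $t<b$ it is at most $\sqrt c$, while the right-hand side is at least $\min_\pm\langle(\pm X-b)_+\rangle$. This minimum is positive and does not depend on $N$.

Therefore (iii) holds with the amplitude (\ref{clow}) for all large $N$. Letting $N\to\infty$, and then $\delta\to0$ and $b\to B$, we obtain (\ref{limit}), including the case $B=\infty$. Theorem~2 is proved.

\textbf{Dichotomous bunches and Ising ladders.} For the values $\pm1$ taken with equal probabilities, Theorem~2 gives
\begin{equation}\label{binary}
c_N=\frac{1+o(1)}{4\sqrt N}.
\end{equation}
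The upper bound applies to any method of generation. The algorithm of section~\ref{Gen} attains the lower one.

Formula (\ref{binary}) has a dual form. Consider a translation-invariant Ising ladder with $N$ legs and finite-range couplings $J_{ij}(r)$, where $J_{ii}(0)=0$. Put
\[
J[\mathbf K]=\sum_{i,j,r}J_{ij}(r)K_{ij}(r).
\]
Let $E_{\rm Is}$ be the maximum of $J$ over realizable matrices; this is minus the ground-state energy per rung. Let $E_{\rm vec}$ be its maximum over $\mathcal K_N$, which corresponds to replacing the spins by unit vectors of arbitrary dimension. Since $J[\mathbf K^{[c]}]=cJ[\mathbf K]$,
\begin{equation}\label{Groth}
E_{\rm Is}\ge c_NE_{\rm vec}.
\end{equation}

The constant in (\ref{Groth}) is the best possible. For $c_N<c\le1$, some $\mathbf K^{[c]}$ lies outside the set of realizable matrices, which is convex and compact in the topology of pointwise convergence. A separating functional has finite range. Its coefficients $J_{ii}(0)$ may be dropped because the variances are fixed, and then $cE_{\rm vec}>E_{\rm Is}$. Thus the optimal ratio $E_{\rm vec}/E_{\rm Is}$, which is of order $\ln N$ for $N$ spins~\cite{CW,AMMN}, is asymptotically $4\sqrt N$ for $N$ chains.

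%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Probability distributions admitting all correlations}\label{PDF}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now ask how far from the Gaussian form a distribution may be if no loss of amplitude is allowed. Let $\kappa=\int x^4\,\rmd\mu$ be the kurtosis.

\medskip\noindent
\textbf{Theorem 3.} \emph{If $\mu$ is the distribution of one coordinate of a spherically symmetric random vector in $\mathbb R^{2N}$, then $c_N(\mu)=1$. For every $\mu$,}
\begin{equation}\label{kurt}
\kappa\ge\frac{3N}{N+1}\,c_N(\mu)^2 .
\end{equation}
\emph{The least kurtosis of a distribution with $c_N(\mu)=1$ is exactly $3N/(N+1)$.}
\medskip

The proof has two parts. Spherical vectors were used for a single site in~\cite{DL}, and fourth-moment obstructions in~\cite{WWW,Ph}. What changes here is that averaging over the phases allows $N$ sequences to test all $2N$ real dimensions.

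\textbf{1. Spherical distributions.} Regard the spherical vector as $z\in\mathbb C^N$ and put $R_j=|z_j|$. Then $\langle R_j^2\rangle=2$, and $Y_i$ is distributed as $\mathrm{Re}\sum_ja_{ij}z_j$. This is the projection of $z$ onto a unit vector, so it has the distribution $\mu$. Hence (iii) holds with $c=1$, and step 4 of the algorithm is not needed.

For the uniform distribution on the sphere of radius $\sqrt{2N}$, a coordinate has the fourth moment
\[
\frac{3(2N)^2}{2N(2N+2)}=\frac{3N}{N+1}.
\]

\textbf{2. The fourth moment.} Take the weight matrix with
\[
a_{ij}^2=\theta\,\delta_{ij}+\frac{1-\theta}{N},\qquad\theta=\frac1{\sqrt{N+1}} .
\]
The rows $(a_{ij}^2)_j$ are the nodes of the Hammer--Stroud quadrature on a simplex~\cite{HS}. Direct summation gives
\[
\sum_ia_{ij}^2a_{il}^2=\theta^2\delta_{jl}+\frac{1-\theta^2}{N}=\frac{1+\delta_{jl}}{N+1}.
\]
Averaging over the phases in (\ref{Y}), we find
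\[
\langle Y_i^4\rangle=\frac38\sum_{j,l}(2-\delta_{jl})\,a_{ij}^2a_{il}^2\,\langle R_j^2R_l^2\rangle .
\]

Now use (iii) with $c=c_N(\mu)$. The function $x^4$ is convex, and $(2-\delta_{jl})(1+\delta_{jl})=2$ for all $j,l$. Therefore
\[
\kappa\ge\frac1N\sum_i\langle Y_i^4\rangle
=\frac{3\,\langle(\sum_jR_j^2)^2\rangle}{4N(N+1)}
\ge\frac{3\,(2cN)^2}{4N(N+1)} .
\]
This is (\ref{kurt}), and Theorem~3 is proved.

The two parts settle the whole symmetric beta family
\[
\rho_a(x)\propto\left(1-\frac{x^2}{2a+1}\right)^{a-1},\qquad x^2<2a+1,\quad a>0 .
\]
Its kurtosis is $3(2a+1)/(2a+3)$, so (\ref{kurt}) excludes $c_N=1$ when $a<N-1/2$. For $a=N-1/2$, $\rho_a$ is the coordinate distribution of the sphere considered above. For larger $a$, it is the coordinate distribution of the density proportional to $(2a+1-|z|^2)^{a-N-1/2}$ on a ball in $\mathbb R^{2N}$. Hence
\begin{equation}
c_N(\rho_a)=1\quad\Longleftrightarrow\quad a\ge N-1/2 .
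\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example of generation}\label{Ex}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For unbiased dichotomous sequences, condition (iii) amounts to (\ref{peak}) with $B=1$ together with $\langle R_j^2\rangle\ge2c$. A single chain has the elementary value $c_1=1/2$. We show that for two chains
\begin{equation}\label{c2}
c_2=1-\frac1{\sqrt2}\approx0.293 .
\end{equation}

Write the rows of $\mathbf A$ as $(\cos\theta_i,\sin\theta_i)$ with $\pi/2\ge\theta_1\ge\theta_2\ge0$. If $\theta_1=3\pi/8$ and $\theta_2=\pi/8$, every nonzero $R\ge0$ makes an angle of at most $\pi/8$ with one of the rows. Then (\ref{peak}) gives $4c\le\langle|R|^2\rangle\le1/\cos^2(\pi/8)$, which is the upper bound in (\ref{c2}).

For arbitrary rows put $\psi=(\theta_1+\theta_2)/2$ and $d=(\theta_1-\theta_2)/2$. By exchanging the columns we may assume $\psi\le\pi/4$. If $\theta_1=0$, the vector $R=(1,1)$ suffices. Otherwise the following three points satisfy (\ref{peak}):
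\[
P_1=\left(\frac1{\cos\theta_2},0\right),\quad
P_2=\left(0,\frac1{\sin\theta_1}\right),\quad
P_3=\frac{(\cos\psi,\sin\psi)}{\cos d}.
\]
We mix them so that $\langle R_1^2\rangle=\langle R_2^2\rangle=1/Z$ with $Z\le1+1/\sqrt2$. This gives the lower bound in (\ref{c2}).

If $d\le\pi/8$, take $P_1$ and $P_2$ with the probabilities $\cos^2\theta_2/Z$ and $\sin^2\theta_1/Z$. Then
\[
Z=1+\sin2\psi\,\sin2d\le1+1/\sqrt2 .
\]

If $d>\pi/8$, take $P_3$ and $P_2$ with the probabilities $\cos^2d/(Z\cos^2\psi)$ and $(1-\tan^2\psi)\sin^2\theta_1/Z$. Then
\[
Z=\frac{\cos^2d+\sin^2\theta_1\cos2\psi}{\cos^2\psi}.
\]
For $\theta_1\le3\pi/8$, both $\cos^2d$ and $\sin^2\theta_1$ are at most $\cos^2(\pi/8)$, so $Z\le2\cos^2(\pi/8)=1+1/\sqrt2$. For $\theta_1>3\pi/8$ we have $\cos\psi<\sin(d+\pi/8)$. Since $\sin d/\sin(d+\pi/8)$ increases with $d$,
\[
Z\le2-\frac{\sin^2d}{\cos^2\psi}\le2-\frac{\sin^2(\pi/8)}{\sin^2(\pi/4)}=1+\frac1{\sqrt2}.
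\]
This proves (\ref{c2}).

The extremal case has a simple generator. Take the rows with $\theta_1=3\pi/8$ and $\theta_2=\pi/8$, and put
\[
y_i(n)=\sqrt{2-\sqrt2}\,\left[\cos\theta_i\cos(k_1n+\varphi_1)+\sin\theta_i\cos(k_2n+\varphi_2)\right].
\]
Then $|y_i(n)|\le1$. At each step redraw both phases with probability $1-\rme^{-\gamma}$, where $\gamma>0$. Set $x_i(n)=\pm1$ independently with the probabilities $(1\pm y_i(n))/2$.

The resulting chains have the correlation matrix $(\rme^{-\gamma|r|}\mathbf K)^{[c_2]}$, with $\mathbf K$ given by (\ref{lines}). Suppose that $k_1,k_2\in(0,\pi)$ and $2\pi$ are rationally independent. Then the limit argument and the proof of necessity in section~\ref{Gen} show that any fixed larger amplitude is unrealizable for all sufficiently small $\gamma$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{Concl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

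We have extended the generation of $N$ cross-correlated sequences to the case in which the one-point distribution is prescribed as well. In section~\ref{Gen} the largest universal amplitude $c_N$ was characterized through $N$ random harmonics. Independent wave trains reproduce every regular correlation matrix exactly at any smaller amplitude. They reproduce every strictly positive regular matrix at the amplitude $c_N$ itself.

For distributions bounded on at least one side, $c_N\sim B^2/(4\sqrt N)$. In particular, $c_N\sim1/(4\sqrt N)$ for unbiased dichotomous chains, and $c_2=1-1/\sqrt2$. Full amplitude requires a kurtosis of at least $3N/(N+1)$, and this value is attained.

These limits describe the worst case, and a particular correlation matrix may admit a larger amplitude. The extremal matrices consist of sharp spectral lines and are approached as the correlation length grows. We have not estimated the length at which the law $N^{-1/2}$ sets in, nor optimized the block lengths. The exact values of $c_N$ for dichotomous bunches with $N\ge3$ remain open.

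%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{center}\textbf{APPENDIX}\end{center}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we prove Lemma~3 by random selection followed by deletion, a standard device of probabilistic combinatorics~\cite{AS}. Below, ``large $N$'' means larger than a bound depending only on $\delta$.

Let $\eta_j$ be independent variables equal to $1$ with probability $p\in(0,1)$ and to $0$ otherwise. Let $0\le b_j\le h$ and $\sum_jb_j^2\le1$. The function $(\rme^u-1-u)/u^2$ is increasing, so for $\lambda>0$
\[
\left\langle\rme^{\lambda\sum_jb_j(\eta_j-p)}\right\rangle
\le\exp\left[p\sum_j(\rme^{\lambda b_j}-1-\lambda b_j)\right]
\le\exp\left(p\,\rme^{\lambda h}/h^2\right).
\]
Markov's inequality with $\lambda=h^{-1}\ln(1/p)$ gives, for $m>0$,
\begin{equation}\label{Chernoff}
\Pr\left[\sum_jb_j(\eta_j-p)>mh\right]\le\rme^{1/h^2}p^m .
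\end{equation}

Call an entry $a_{ij}$ \emph{large} if $a_{ij}>\delta$, and \emph{small} otherwise. A row has at most $\delta^{-2}$ large entries. Call two different columns \emph{neighbours} if some row has large entries in both. The numbers of neighbours of all the columns add up to at most $N\delta^{-4}$. Hence the set $H$ of columns with more than $\delta\sqrt N$ neighbours satisfies $|H|\le\delta^{-5}\sqrt N$. We use one selection rule for the columns outside $H$ and another for those in $H$.

\textbf{First rule.} Take $p=N^{-1/2}$. Let $\Omega$ be the event that, in every row, the sum of $a_{ij}(\eta_j-p)$ over the small entries is at most $4\delta$. On $\Omega$, let $\mathcal S$ consist of the columns $j$ such that $\eta_j=1$ and $\eta_l=0$ for all neighbours $l$ of $j$. Outside $\Omega$, let $\mathcal S$ be empty.

In a given row, at most one large entry lies in a column of $\mathcal S$. Denote it by $u$, with $u=0$ if there is none. Let $v$ be the Euclidean norm of the small entries of this row. Their sum is at most $v\sqrt N$, and $u^2+v^2\le1$. Therefore
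\[
\sum_{j\in\mathcal S}a_{ij}\le u+pv\sqrt N+4\delta\le\sqrt2+4\delta .
\]
Put $R_j=1/(\sqrt2+4\delta)$ for $j\in\mathcal S$ and $R_j=0$ otherwise. The first inequality in (\ref{select}) then holds.

Fix $j\notin H$ and condition on $\eta_j=1$. Some neighbour $l$ of $j$ has $\eta_l=1$ with probability at most $p\,\delta\sqrt N=\delta$. Column $j$ contributes at most $\delta$ to each sum defining $\Omega$. Apply (\ref{Chernoff}) to the other columns with $h=\delta$ and $m=3$. It shows that $\Omega$ fails with conditional probability at most $N\rme^{1/\delta^2}N^{-3/2}$, which is below $\delta$ for large $N$. Thus
\begin{equation}\label{first}
\langle R_j^2\rangle\ge\frac{1-2\delta}{(\sqrt2+4\delta)^2\sqrt N},\qquad j\notin H .
\end{equation}

\textbf{Second rule.} Take $p=N^{-1/3}$ and use only the columns in $H$. For large $N$,
\[
p\sum_{j\in H}a_{ij}\le p\sqrt{|H|}\le\delta^{-5/2}N^{-1/12}\le1 .
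\]
If $\sum_{j\in H}a_{ij}(\eta_j-p)\le5$ in every row, put $R_j=\eta_j/6$ for $j\in H$ and $R_j=0$ for $j\notin H$. Otherwise put $R=0$. The first inequality in (\ref{select}) holds again.

Condition on $\eta_j=1$ for a fixed $j\in H$. This column contributes at most $1$ to each sum. By (\ref{Chernoff}) with $h=1$ and $m=4$, some row fails with conditional probability at most $\rme N^{-1/3}$, which is below $1/2$ for large $N$. Thus
\begin{equation}\label{second}
\langle R_j^2\rangle\ge N^{-1/3}/72,\qquad j\in H .
\end{equation}

Finally, apply the first rule with probability $1-\delta$ and the second with probability $\delta$. For $j\notin H$, the second inequality in (\ref{select}) follows from (\ref{first}), because $(1-\delta)(1-2\delta)\ge1-3\delta$. For $j\in H$ it follows from (\ref{second}), because $\delta N^{-1/3}/72\ge N^{-1/2}$ for large $N$. Lemma~3 is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
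\section*{References}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
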